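# Exponential laws for multi-node basin stability in complex dynamical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-node basin stability (BS) is the probability that a network returns to synchrony after large random perturbations of $m$ of its nodes. Mitra et al. [Phys. Rev. E 95, 032317 (2017)] found numerically that its mean decays exponentially with $m$ in two networks, and left the reason open. We prove exponential laws for both of their model classes. Our bounds hold for every set of perturbed nodes, with constants independent of the network size. For Rössler oscillators with the original parameters, multi-node BS is at most $e^{-m/800}$ on every network and at every coupling strength. For weakly damped power grids with at most quadratic volume growth and bounded generator and consumer clusters, it lies between two exponentials in $m$. For sparse perturbations of large amplitude, the decay factor per node is asymptotically at most $1/2$. The upper bounds come from *local traps*, which are initial conditions on a few nodes that prevent resynchronization whatever happens elsewhere. As a consequence, a prescribed level of stability requires safeguarding all but a bounded number of nodes, however they are chosen.

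## I. INTRODUCTION

In many networks of dynamical units, the synchronized state competes with other long-term behaviors. Linear methods such as the master stability function [1] decide whether synchrony survives small disturbances. For large disturbances, Menck et al. [2] introduced basin stability (BS), the probability of return from a random initial state. Its single-node version has become a standard diagnostic for power grids [3–5].

Mitra et al. [6] extended BS to simultaneous perturbations of $m$ nodes. They simulated a network of 81 Rössler oscillators and a 120-node model of the British power grid, and fitted the mean $m$-node BS by exponentials in $m$. From these curves they obtained a critical number of perturbed nodes and a number of nodes to be safeguarded. They left open the mechanism of the decay, the best and worst sets of nodes, and the optimal choice of safeguarded nodes. Kim [7] later observed the same decay in an IEEE test grid. To our knowledge, it has not been proved for either model.

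Related theory answers different questions. Solitary states, in which a few oscillators rotate at their own frequency, have been studied through bifurcation and linear stability analysis [8,9] and through averaging around a synchronized background [10]. For all-to-all coupled oscillators with inertia, there are rigorous results on nonlinear stability [11] and on phase locking at small inertia [12]. Basin volumes are known rigorously for a class of first-order oscillators on a ring [13]. Unbounded orbits of a single Rössler oscillator were studied in Ref. [14].

The difficulty in the multi-node problem is that perturbations interact. A node that would desynchronize on its own might be recaptured because of a disturbance elsewhere, so single-node probabilities cannot simply be multiplied. Nor can the background be assumed to stay synchronized. We overcome this by constructing failures that the rest of the network cannot undo. For Rössler networks the failure is a finite-time blow-up (Theorem 1). For power grids it is a frequency gap that never closes, and we also prove an exponential lower bound (Theorem 2).

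Several ingredients are borrowed. Fast rotors are known to decouple from their neighbors by averaging [15]. Summing oscillator equations over a block to cancel internal couplings is an argument of Strogatz and Mirollo [16], and we choose the blocks as Følner sets [17]. Our lower bound adapts the localized energy estimates of Gallay and Slijepčević [18].

Section II gives the definitions and the trap principle. Section III treats the two models, and Section IV summarizes the results and their limits.

## II. METHODS

### A. Multi-node basin stability

Consider $N$ coupled nodes, a reference subset $q$ of the single-node state space, and a point of the synchronized state. Given a set $E$ of $m$ nodes, draw their initial states independently and uniformly from $q$, and leave the other nodes at the synchronized point. We write $S_B(E)$ for the probability that the solution exists for all time and converges to the synchronized state. The mean $m$-node BS, $\langle S_B^m\rangle$, is the average of $S_B(E)$ over all $m$-node sets and over the chosen synchronized points [6]. A bound on $S_B(E)$ that is uniform in these choices also bounds the mean.

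### B. Local traps

A *trap on a node set $U$* is a condition on the initial states in $U$ that excludes resynchronization for all admissible initial states outside $U$.

**Lemma 1.** *If there are $n$ traps on pairwise disjoint node sets, each of probability at least $p$, then $S_B(E)\le(1-p)^n$.*

*Proof.* Resynchronization requires that none of the traps occurs. These events depend on disjoint groups of independent initial data. ∎

The lemma makes no assumption about independence of the subsequent dynamics.

### C. Critical number of nodes

For a threshold $S_{\rm th}\in(0,1)$, let $m_{\rm crit}$ be the least $m$ with $\langle S_B^m\rangle\le S_{\rm th}$. Suppose that

$$e^{-\gamma_+m}\le S_B(E)\le e^{-\gamma_-m}\tag{1}$$

for all $E$, with $\gamma_\pm>0$ independent of $N$. Then, for all sufficiently large $N$,

$$\frac{\ln(1/S_{\rm th})}{\gamma_+}\le m_{\rm crit}\le\left\lceil\frac{\ln(1/S_{\rm th})}{\gamma_-}\right\rceil .\tag{2}$$

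Now suppose that some nodes are safeguarded and all the others are perturbed. By Eq. (1), the return probability can exceed $S_{\rm th}$ only if fewer than $\ln(1/S_{\rm th})/\gamma_-$ nodes are exposed. This conclusion and the upper bound in Eq. (2) use only the upper bound in Eq. (1).

## III. EXAMPLES

### A. Networks of Rössler oscillators

The first model of Ref. [6] is

$$
\begin{aligned}
\dot x_1^i&=-x_2^i-x_3^i,\\
\dot x_2^i&=x_1^i+ax_2^i+\epsilon\sum_jA_{ij}(x_2^j-x_2^i),\\
\dot x_3^i&=b+x_3^i(x_1^i-c),
\end{aligned}\tag{3}
$$

with $a=b=0.2$, $c=7$ and $q=[-15,15]^2\times[-5,35]$. We keep these values and take the synchronized starting point to lie in $q$. The network may be directed and weighted.

**Theorem 1.** *For every $N$, every matrix $\mathbf A$ with nonnegative entries, every $\epsilon\ge0$ and every $m$-node set $E$,*

$$S_B(E)\le\left(1-\frac{49}{38400}\right)^m\le e^{-m/800}.\tag{4}$$

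#### Single-node trap

**Lemma 2.** *Suppose that all nodes start in $q$ and that one node $i$ satisfies $x_1^i(0)-x_3^i(0)\ge18.25$. Then the solution does not exist on all of $[0,2]$.*

*Proof.* Suppose that it does. Write $x_k=x_1^k$, $y_k=x_2^k$ and $w_k=-x_3^k$. Let $\mathbf M=a\mathbf I-\epsilon\mathbf L$, where $\mathbf L$ is the Laplacian of $\mathbf A$. Then

$$\dot{\mathbf x}=-\mathbf y+\mathbf w,\qquad\dot{\mathbf y}=\mathbf x+\mathbf M\mathbf y,\qquad\dot w_k=(x_k-7)w_k-b.$$

*Step 1: a bound on $y_k$ that holds on every network.* Let $\mathbf K$ solve $\ddot{\mathbf K}=\mathbf M\dot{\mathbf K}-\mathbf K$ with $\mathbf K(0)=0$ and $\dot{\mathbf K}(0)=\mathbf I$. Then

$$\mathbf y(t)=\dot{\mathbf K}(t)\mathbf y(0)+\mathbf K(t)\mathbf x(0)+\int_0^t\mathbf K(t-s)\mathbf w(s)\,ds .$$

The kernel has the representation

$$\mathbf K(t)=\int_0^t\varphi\big(\tau(t-\tau)\big)e^{\tau\mathbf M}d\tau,\qquad\varphi(s)=\sum_{n\ge0}\frac{(-s)^n}{(n!)^2}.\tag{5}$$

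Indeed, $\int_0^\infty e^{-\lambda s}\varphi(\tau s)\,ds=\lambda^{-1}e^{-\tau/\lambda}$, so both sides of Eq. (5) have Laplace transform $(\lambda^2\mathbf I-\lambda\mathbf M+\mathbf I)^{-1}$.

For $t\le2$ the argument of $\varphi$ lies in $[0,1]$. There the alternating series give $0\le\varphi\le1$ and $|\varphi'|\le1$. The matrix $e^{\tau\mathbf M}$ has nonnegative entries and row sums $e^{a\tau}$. Hence $\mathbf K(t)$ is nonnegative, with row sums at most $(e^{at}-1)/a$. The absolute row sums of $\dot{\mathbf K}(t)$ are at most $e^{at}+\int_0^t\tau e^{a\tau}d\tau$.

Since $(1.2+t)e^{0.2t}\le1.2e^{1.2t}$, we have $e^{at}+\int_0^t(1+\tau)e^{a\tau}d\tau\le e^{1.2t}$. With $W=\max(0,\max_kw_k)$, we obtain

$$y_k(t)\le15e^{1.2t}+\int_0^t\frac{e^{a(t-s)}-1}{a}\,W(s)\,ds .\tag{6}$$

*Step 2: following the leading node.* Put $w_*=w_i(0)$. The hypotheses give $3.25\le w_*\le5$ and $x_i(0)-7\ge11.25-w_*$. Define

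$$R(t)=\max_k\frac{w_k(t)}{\max(w_k(0),w_*)},\qquad h(t)=\ln R(t)-1.2t .$$

We have $R(0)=1$. As long as $R>0$, we also have $W\le5R$, and every maximizing node satisfies $w_k\ge w_*R$.

The function $R$ is a maximum of finitely many analytic functions. It is therefore piecewise analytic, and its derivative can only jump upward. We use right derivatives. On a piece where node $k$ is the maximizer,

$$\frac{d}{dt}\ln R=x_k-7-\frac b{w_k},\qquad\ddot h=w_k-y_k+\frac b{w_k}\frac{d}{dt}\ln R .\tag{7}$$

Node $i$ is a maximizer at $t=0$, so

$$\dot h(0)\ge11.25-w_*-\frac{0.2}{3.25}-1.2>9.98-w_*\ge4.98 .\tag{8}$$

Consider an initial interval on which $\dot h\ge2.4$. On it, $W(s)\le5R(t)e^{-3.6(t-s)}$ for $s\le t$. The integral in Eq. (6) is then at most $5R(t)/(3.6\cdot3.4)<0.41R(t)$. The last term in Eq. (7) is positive. Thus

$$\ddot h\ge e^{1.2t}(\kappa e^h-15),\qquad\kappa=w_*-0.41 .\tag{9}$$

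*Step 3: the growth does not stall.* Let $h_*=\ln(15/\kappa)$, so that $0<h_*<1.7$. For $h\le h_*$ we use $e^{1.2t}\le e^{h/2}$ in Eq. (9), and for $h\ge h_*$ we use $e^{1.2t}\ge1$. Multiply by $2\dot h$ and integrate. The jumps of $\dot h^2$ are upward, so

$$\dot h^2\ge\dot h(0)^2-I(\kappa)+30(e^z-1-z),\qquad z=\max(h-h_*,0),$$

where

$$I(\kappa)=2\int_0^{h_*}e^{h/2}(15-\kappa e^h)\,dh=40\sqrt{15/\kappa}-60+\tfrac43\kappa .$$

By Eq. (8), $\dot h(0)^2\ge10\dot h(0)-25\ge74.8-10w_*$. The function $74.8-10w_*-I(w_*-0.41)$ is concave, so its minimum on $[3.25,5]$ is at an endpoint. Since $I(2.84)<35.8$ and $I(4.59)<18.5$, both endpoint values exceed $6.25$. Therefore

$$\dot h^2\ge6.25+30(e^z-1-z).\tag{10}$$

In particular, $\dot h\ge2.5$, which strictly improves the assumption $\dot h\ge2.4$. Since $\dot h$ has only upward jumps, Eq. (10) holds throughout $[0,2]$.

*Step 4: blow-up.* For $z\ge1$ we have $e^z-1-z\ge e^z/4$. By Eq. (10), $h$ becomes infinite within time

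$$\frac{h_*+1}{2.5}+\int_1^\infty\frac{dz}{\sqrt{7.5\,e^z}}<1.6,$$

a contradiction. ∎

#### Multi-node basin stability

*Proof of Theorem 1.* In the $(x_1,x_3)$ projection of $q$, which has area $1200$, the trap of Lemma 2 is a right triangle with legs $7/4$. Its probability is $49/38400>1/800$. Apply Lemma 1 to the $m$ perturbed nodes. ∎

The constant in Eq. (4) covers the least favorable network, coupling strength and state of the other nodes. It is about 30 times smaller than the rate $0.037$ fitted in Ref. [6].

A heuristic calculation, which is not used in any proof, suggests that blow-up accounts for most of that fitted rate. Neglect $x_2$ and $b$. Then $(x-7)^2/2-w$ is conserved, and blow-up occurs exactly when $w>0$ and $x-7>-\sqrt{2w}$. This region occupies a fraction $(40+\frac{10}{3}\sqrt{10})/1200\approx0.042$ of $q$, corresponding to a rate of about $0.043$.

The mechanism depends on the part of $q$ with $x_3<0$. If all $x_3^i$ start nonnegative, they remain so. For symmetric $\mathbf A$, the quantity $H=\sum_i[\frac12(x_1^i)^2+\frac12(x_2^i)^2+x_3^i]$ then obeys $\dot H\le2aH+Nb$, which excludes blow-up.

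### B. Power grids

The second model of Ref. [6] is

$$\dot\theta_j=\omega_j,\qquad\dot\omega_j=-\alpha\omega_j+P_j+\epsilon\sum_kA_{jk}\sin(\theta_k-\theta_j)\tag{11}$$

on a connected, undirected and unweighted graph, with $\epsilon>0$. Half of the nodes are generators, with $P_j=P_0>0$, and half are consumers, with $P_j=-P_0$. The reference subset is $q=[0,2\pi]\times[-\Omega,\Omega]$.

A *cluster* is a connected component of the subgraph induced by the generators, or of that induced by the consumers. Let $\mathcal C(i)$ be the cluster containing $i$. Let $\partial\mathcal C$ be the set of nodes outside $\mathcal C$ that are adjacent to it; their power has the opposite sign. Write $B(i,r)$ for the ball of radius $r$ in the graph distance. We assume the following.

* **(A1)** $|B(i,r)|\le Vr^2$ for all $i$ and all $r\ge1$. In particular, all degrees are below $V$.
* **(A2)** Every cluster has at most $\ell$ nodes.
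* **(A3)** There is an equilibrium $\theta^*$ whose phase differences on all edges are at most $\pi/2-2\mu$ in absolute value, modulo $2\pi$, for some $\mu>0$.

The synchronized state is $(\theta^*,0)$ up to a common phase shift.

Every finite grid satisfies (A1) and (A2) for some $V$ and $\ell$. Grids in the plane with bounded node density and bounded line lengths satisfy (A1) uniformly in $N$. Periodic square lattices with a checkerboard of generators and consumers satisfy all three assumptions uniformly when $\epsilon>P_0/4$. For them $V=5$, $\ell=1$, and the phase differences are $\pm\arcsin(P_0/4\epsilon)$.

Throughout, set

$$\nu=V\ell,\qquad\delta=\frac{2P_0}{\nu+1},$$

so that $|\partial\mathcal C|\le\nu$ for every cluster.

**Theorem 2.** *There is $G>0$, depending only on $V,\ell,\epsilon$ and $P_0$, such that the following holds under (A1)–(A3) whenever $0<\alpha\le\delta/(4G)$ and $\Omega\ge2\nu G$.*

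*(i) Every $m$-node set $E$, $1\le m\le N$, satisfies*

$$e^{-\gamma_+m}\le S_B(E)\le e^{-\gamma_-m},\qquad\gamma_-=\frac1{32V^2\ell^3},\tag{12}$$

*where $\gamma_+$ depends only on $\alpha,\epsilon,\mu,V$ and $\Omega$. The lower bound holds for all $\alpha,\Omega>0$ and does not need (A2).*

*(ii) Let $s=\frac12(1+G/\Omega)$, and let $m_0$ be the number of $i\in E$ with $\partial\mathcal C(i)\cap E=\emptyset$. Then $S_B(E)\le s^{m_0}$. For $m\le N/2$,*

$$\langle S_B^m\rangle\le s^m\exp\!\big(\nu\,2^{2\nu+3}\,m^2/N\big).\tag{13}$$

#### Frequency-gap trap

For a cluster $\mathcal C$ whose power has sign $\sigma$, define

$$g(t)=\max_{j\in\mathcal C}\sigma\omega_j(t)-\max_{k\in\partial\mathcal C}\sigma\omega_k(t).$$

**Lemma 3.** *Assume (A1) and (A2). There is $G=G(V,\ell,\epsilon,P_0)$ such that, for $0<\alpha\le\delta/(4G)$, every solution and every cluster, $g(0)\ge G$ implies $g(t)\ge G/2$ for all $t\ge0$.*

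Nothing is assumed about the phases or about the frequencies elsewhere in the grid. The idea is that, on a coarse frequency scale, only nodes of equal frequency exchange power. A group locked to a consumer has mean power below $P_0$, so it cannot catch up with a group consisting only of generators.

*Proof.* By the symmetry $(\theta,\omega,P)\to(-\theta,-\omega,-P)$, we may take $\sigma=1$.

*Step 1: two counting facts.*

(a) A connected set $S$ containing a consumer has mean power at most $P_0-\delta$. Indeed, each component of generators within $S$ has at most $\ell$ nodes and is adjacent to a consumer in $S$. Each consumer is adjacent to at most $V$ such components. Consumers therefore form a fraction at least $1/(\nu+1)$ of $S$.

(b) Put $\zeta=\delta/(2\epsilon V)$ and choose an integer $r_0\ge1$ with $(1+\zeta)^{r_0}>Vr_0^2$. In any subgraph $H$, let $S_r$ be the ball of radius $r$ around a given node, in the distance of $H$. By (A1), some $0\le r<r_0$ satisfies $|S_{r+1}|\le(1+\zeta)|S_r|$. At most $V\zeta|S_r|$ edges of $H$ leave this ball.

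*Step 2: reduction to one time window.* Put $\Lambda=P_0+\epsilon V$ and $\tau_0=1/(8\Lambda)$. Consider any $G>0$ with $\beta:=\alpha G\le\delta/4$, and a time $t_0$ with $g(t_0)=G$. For $0\le\tau\le\tau_0$, define

$$u_j(\tau)=\frac{e^{\beta\tau}\omega_j(t_0+G\tau)-\max_{k\in\partial\mathcal C}\omega_k(t_0)}{G}.$$

With primes denoting $d/d\tau$,

$$u_j'=e^{\beta\tau}\Big(P_j+\sum_{k\sim j}F_{jk}\Big),\qquad F_{jk}=\epsilon\sin(\theta_k-\theta_j)=-F_{kj}.\tag{14}$$

The rescaled gap is

$$\Gamma(\tau)=\max_{\mathcal C}u-\max_{\partial\mathcal C}u=e^{\beta\tau}g(t_0+G\tau)/G,\qquad\Gamma(0)=1 .$$

Since $\beta\tau_0\le1/32$, we have $|u_j'|\le1.04\Lambda$. Hence $\Gamma\ge0.74$ and $g\ge G/2$ throughout the window.

We claim that, for a suitable $G$, one always has

$$g(t_0+G\tau_0)\ge G.\tag{15}$$

This implies the lemma. If $g(t_1)<G/2$, let $t_0$ be the last time before $t_1$ with $g(t_0)=G$. Then $t_1>t_0+G\tau_0$, and Eq. (15) contradicts the choice of $t_0$.

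*Step 3: a limiting system.* If the claim is false, there is a sequence of counterexamples with $G_n\to\infty$ and $\beta_n\le\delta/4$. Their graphs may differ. Let $D$ be the set of nodes within distance $r_0$ of $\mathcal C\cup\partial\mathcal C$. It has at most $V(\ell+r_0)^2$ nodes. After passing to a subsequence, we may assume that:

* the graph induced on $D$, its powers and the subset $\mathcal C$ are fixed, and $\beta_n\to\beta$;
* each $u_j^n(0)$, $j\in D$, converges in $[-\infty,\infty]$;
* the increments $u_j^n(\tau)-u_j^n(0)$ converge uniformly, by the Arzelà–Ascoli theorem;
* on each edge of $D$, $F_{jk}^n$ converges weak-$*$ in $L^\infty(0,\tau_0)$ to some $F_{jk}=-F_{kj}$ with $|F_{jk}|\le\epsilon$.

Call a node *finite* if its limiting initial value is finite. For such a node, $u_j^n$ converges uniformly to a Lipschitz function $u_j$. For the other nodes, $u_j\equiv\pm\infty$. Equation (14) holds almost everywhere in the limit at each finite node whose neighbors all lie in $D$. The initial maxima over $\mathcal C$ and $\partial\mathcal C$ are $1$ and $0$. Thus both maxima are always attained at finite nodes, and $\Gamma^n\to\Gamma$ uniformly.

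For an edge $jk$ of $D$ with $j$ finite, we have

$$F_{jk}=0\quad\text{almost everywhere on }\{u_j\ne u_k\}.\tag{16}$$

To see this, take a closed interval $J$ in that set. On $J$, the difference $u_k^n-u_j^n$ is bounded away from zero for large $n$, and

$$(\theta_k^n-\theta_j^n)'=G_n^2e^{-\beta_n\tau}(u_k^n-u_j^n).$$

The function $e^{\beta_n\tau}/(u_k^n-u_j^n)$ and its derivative are bounded on $J$ uniformly in $n$. One integration by parts gives $\int_JF_{jk}^n\,d\tau=O(G_n^{-2})$. Since $J$ is arbitrary, Eq. (16) follows.

*Step 4: comparing accelerations.* Two Lipschitz functions have equal derivatives almost everywhere on the set where they coincide. Fix $\tau$ outside all the relevant null sets. Let $H$ be the graph on the finite nodes of $D$ whose edges join neighbors with equal $u(\tau)$. Nodes connected in $H$ have the same derivative $u'$.

Let $S$ be connected in $H$, with all neighbors of $S$ in $D$, and sum Eq. (14) over $S$. Internal forces cancel, and forces on edges outside $H$ vanish by Eq. (16). Hence

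$$|S|\,u'=e^{\beta\tau}\Big(\sum_{j\in S}P_j+\sum_{\substack{jk\in H\\ j\in S,\ k\notin S}}F_{jk}\Big).\tag{17}$$

First take a node attaining $\max_{\mathcal C}u$, and let $S$ be its component in $H$. Since $\Gamma>0$, this component avoids $\partial\mathcal C$ and so lies in $\mathcal C$. Equation (17) gives $(\max_{\mathcal C}u)'=e^{\beta\tau}P_0$.

Next take a consumer attaining $\max_{\partial\mathcal C}u$, and let $S$ be the ball around it supplied by fact (b). Its radius is below $r_0$, so all its neighbors lie in $D$. Fact (a) and Eq. (17) give

$$\big(\max_{\partial\mathcal C}u\big)'\le e^{\beta\tau}(P_0-\delta+\epsilon V\zeta)=e^{\beta\tau}(P_0-\delta/2).$$

Thus $\Gamma'\ge\delta/2$ almost everywhere, and

$$\Gamma(\tau_0)\ge1+\delta\tau_0/2>e^{\delta\tau_0/4}\ge e^{\beta\tau_0}.$$

The counterexamples satisfy $\Gamma^n(\tau_0)<e^{\beta_n\tau_0}$, which is a contradiction for large $n$. ∎

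A solution with $g\ge G/2$ for all time cannot have $\omega\to0$. Writing $\sigma_i$ for the sign of $P_i$, the event

$$T_i=\Big\{\sigma_i\omega_i(0)\ge G+\max_{k\in\partial\mathcal C(i)}\sigma_i\omega_k(0)\Big\}$$

is therefore a trap on $\{i\}\cup\partial\mathcal C(i)\subset B(i,\ell)$.

#### Multi-node basin stability: upper bounds

*Proof of the upper bound in Eq. (12).* Let $i\in E$ and $\lambda=\Omega(1-1/\nu)\ge0$. Each $k\in\partial\mathcal C(i)$ satisfies $\sigma_i\omega_k(0)\le\lambda$ with probability at least $1-1/(2\nu)$, whether or not it is perturbed. All of them do so with probability at least $1/2$. Independently, $\sigma_i\omega_i(0)\ge\lambda+G$ has probability

$$\frac{\Omega/\nu-G}{2\Omega}\ge\frac1{4\nu}.$$

So $T_i$ has probability at least $1/(8\nu)$. By (A1), a greedy selection gives at least $m/(4V\ell^2)$ nodes of $E$ at pairwise distances greater than $2\ell$. Their traps lie on disjoint sets, and Lemma 1 gives the bound. ∎

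*Proof of Theorem 2(ii).* If $\partial\mathcal C(i)\cap E=\emptyset$, then $T_i=\{\sigma_i\omega_i(0)\ge G\}$, which has probability $1-s$. These $m_0$ events are independent, so $S_B(E)\le s^{m_0}$.

Call $i$ and $j$ *linked* if $j\in\partial\mathcal C(i)$ or $i\in\partial\mathcal C(j)$. Each node is linked to at most $2\nu$ others. Draw the nodes of $E$ one at a time without replacement, and let $Z$ count the draws linked to an earlier draw. Given the past, each draw is counted with probability at most $2\nu m/(N-m)\le4\nu m/N$.

Every node of $E$ not included in $m_0$ is either a counted draw or linked to one. Hence $m-m_0\le(2\nu+1)Z$. Since $s\ge1/2$,

$$\langle S_B^m\rangle\le s^m\,\mathbb E\big[2^{(2\nu+1)Z}\big]\le s^m\Big(1+2^{2\nu+1}\frac{4\nu m}N\Big)^m,$$

which implies Eq. (13). ∎

#### Multi-node basin stability: lower bound

A global energy estimate would only permit perturbations of size $m^{-1/2}$ per node, giving a bound of the form $e^{-Cm\ln m}$. The next lemma removes the logarithm.

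**Lemma 4.** *Assume (A1) and (A3), and let $\alpha>0$. There is $\rho=\rho(\alpha,\epsilon,\mu,V)>0$ such that every solution with $|\theta_j(0)-\theta_j^*|\le\rho$ and $|\omega_j(0)|\le\rho$ for all $j$ converges to the synchronized state.*

*Proof.* Below, $C$ and $c_0$ denote positive constants depending only on $\alpha,\epsilon,\mu$ and $V$. Put $f=\theta-\theta^*$. Give each edge $e=(j,k)$ an orientation and define

$$d_e=f_k-f_j,\qquad J_e(d)=\epsilon\big[\sin(\theta_k^*-\theta_j^*+d)-\sin(\theta_k^*-\theta_j^*)\big],\qquad U_e(d)=\int_0^dJ_e .$$

The edge contributes $J_e=J_e(d_e)$ to $\dot\omega_j$ and $-J_e$ to $\dot\omega_k$. We work on an initial time interval on which all $|d_e|\le\mu$. By (A3), on this interval

$$c_0d_e^2\le d_eJ_e\le Cd_e^2,\qquad c_0d_e^2\le U_e\le Cd_e^2 .$$

Fix a node $o$ and $0\le\eta\le1$. Introduce the weights

$$\chi_j=e^{-\eta\,{\rm dist}(o,j)},\qquad\chi_e=\tfrac12(\chi_j+\chi_k).$$

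They satisfy $|\chi_j-\chi_k|\le\eta\chi_e$ and $\chi_e\le2\min(\chi_j,\chi_k)$. For any vector $v$,

$$\chi_jv_j-\chi_kv_k=-\chi_e(v_k-v_j)+\tfrac12(\chi_j-\chi_k)(v_j+v_k).\tag{18}$$

With $\psi_j=\omega_j+\alpha f_j$, set

$$\mathcal K=\sum_j\chi_j\omega_j^2,\qquad\mathcal D=\sum_e\chi_ed_e^2,\qquad\mathcal P=\tfrac12\sum_j\chi_j\psi_j^2,\qquad\mathcal E=\tfrac12\mathcal K+\sum_e\chi_eU_e .$$

The local energy $\mathcal E$ is comparable to $\mathcal K+\mathcal D$. Equation (18) with $v=\omega$, followed by the Cauchy–Schwarz and Young inequalities, gives

$$\dot{\mathcal E}\le-\alpha\mathcal K+C\eta\sqrt{\mathcal{DK}}\le-\tfrac\alpha2\mathcal K+C\eta^2\mathcal D .\tag{19}$$

The derivative $\dot\psi_j$ consists only of the edge forces, and $\psi_k-\psi_j=\alpha d_e+\omega_k-\omega_j$. Equation (18) with $v=\psi$ therefore gives

$$\dot{\mathcal P}\le-\alpha\sum_e\chi_ed_eJ_e+C\sqrt{\mathcal{DK}}+C\eta\sqrt{\mathcal{DP}}\le-c_0\mathcal D+C\mathcal K+C\eta^2\mathcal P .$$

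For a sufficiently large constant $C_1$, the functional $\mathcal Q=\mathcal P+C_1\mathcal E$ thus satisfies

$$\dot{\mathcal Q}\le-c_0\mathcal E+C\eta^2\mathcal Q .\tag{20}$$

For $\eta>0$, assumption (A1) yields

$$\sum_j\chi_j\le V\eta^{-2}\sum_{n\ge0}(n+1)^2e^{-n}.$$

Hence $\mathcal Q(0)\le C\rho^2\eta^{-2}$.

For a given time $t\ge1$, choose $\eta=t^{-1/2}$. Equation (20) gives $\int_0^t\mathcal E\le C\rho^2t$. Equation (19) gives $\mathcal E(t)\le C\mathcal E(t')$ for all $t'\le t$. Averaging over $t'$, we obtain

$$\mathcal E(t)\le C\rho^2 .$$

For $t\le1$, the same estimate follows from Eq. (19) with $\eta=1$.

Edges at $o$ have weight at least $1/2$, and $o$ is arbitrary. Thus $|d_e(t)|\le C\rho$ on every edge. Choose $\rho$ so that $\max(C,2)\rho<\mu$. By continuity, the condition $|d_e|\le\mu$ then holds for all time.

Finally, take $\eta=0$. By Eqs. (19) and (20), $\mathcal E$ is nonincreasing and integrable, so it tends to zero. Thus $\omega\to0$ and all $d_e\to0$. Since the graph is connected and $\sum_j\psi_j$ is conserved, $f$ converges to a constant vector. ∎

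*Proof of the lower bound in Eq. (12).* Decrease $\rho$ if necessary so that $\rho<\min(\pi,\Omega)$. Each perturbed node independently meets the conditions of Lemma 4 with probability $\rho^2/(\pi\Omega)$, and the unperturbed nodes meet them automatically. The bound follows with $\gamma_+=\ln(\pi\Omega/\rho^2)$. This completes the proof of Theorem 2. ∎

## IV. CONCLUSION

We have identified a mechanism for the exponential decay of multi-node BS and proved that it operates in both model classes of Ref. [6]. A perturbation of $m$ nodes creates a number of independent chances of irreversible failure that is proportional to $m$.

The results extend the numerical findings in three ways. They hold for whole classes of networks of arbitrary size. They apply to every node set, so in the power grids considered, the best and worst sets both have BS $e^{-\Theta(m)}$. They also determine how safeguarding scales: at a fixed threshold, $m_{\rm crit}$ stays bounded as $N$ grows, and the fraction of nodes that must be protected tends to one under any strategy. A critical fraction measured on one network therefore does not carry over to larger ones.

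Some questions remain open. For Rössler networks we have proved only an upper bound, with a conservative constant. For power grids, $G$ comes from a compactness argument and is not computed. We therefore do not claim that the upper bound covers the particular values $\alpha=0.1$ and $\Omega=100$ simulated in Ref. [6], and it says nothing about the plateau reported there at large $m$. Explicit damping thresholds and the exact decay rates are natural next targets.
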